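\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}\newcommand{\brj}{\mathfrak{brj}}
\newcommand{\K}{\mathbb K}\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}\newcommand{\vf}{\varphi}
\DeclareMathOperator{\ad}{ad}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}

\begin{document}

\title[Minimal presentations]{Minimal presentations of finite dimensional
modular Lie superalgebras with Cartan matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one rule, in terms of the roots and the Cartan matrix, that produces
a minimal set of defining relations of a finite dimensional Lie
(super)algebra with indecomposable Cartan matrix. The rule is valid in every
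positive characteristic and for every system of simple roots. There is at
most one relation of each weight.

In characteristic $2$, we describe exactly how the relations change when some
generators are declared odd. This settles, with corrections, the conjectures
of Bouarroudj, Grozman, Lebedev and Leites on the orthogonal,
ortho-orthogonal and periplectic series.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\K$ is algebraically closed of characteristic $p>0$. We
denote by $\fg=\fg(A)$ a finite dimensional Lie (super)algebra with
indecomposable Cartan matrix, and by $\fn$ the subalgebra generated by its
positive Chevalley generators. To present $\fg$, it suffices to present $\fn$.

\subsection{Known presentations: Overview}\mbox{}

$\bullet$ \textbf{Over $\mathbb C$}, the relations to be added to the Serre
ones were found diagram by diagram, see \cite{Ya,GL,Zh}.

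$\bullet$ \textbf{Over $\K$}, Bendel, Nakano and Pillen \cite{BNP} computed
$H^2(\fn)$ for the Lie algebras of simple algebraic groups and $p\ge3$. For
related computations with $p=2$, see \cite{Wr}.

For general $\fg(A)$, the closest work is that of Bouarroudj, Grozman, Lebedev
and Leites \cite{BGLL}. They treat the series $\mathfrak{sl}$ by hand and the
exceptional cases by computer, one Cartan matrix at a time. For $p=2$, their
relations for the other series with Cartan matrix are conjectural. So is, for
these series, their claim that the non-Serre relations do not depend on the
parities of the generators. The problem of encoding the non-Serre relations in
terms of the Cartan matrix is posed in \cite{BGL1}, together with the
conjecture that no general procedure exists.

\subsection{On the method}
We move relations between systems of simple roots by reflections. This idea
comes from Angiono's work on Nichols algebras \cite{An}. Lemma \ref{half} is a
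modular super version of a classical fact on closed sets of roots
\cite[Ch.~VI, \S1.7]{Bo}, cf.\ \cite{DR}; its proof is a normalizer argument
of Borel--Tits type. A version of Lemma \ref{four}(a) is obtained in
\cite[\S2]{APS} by inspection in rank $2$.

\subsection{Main results}
Theorem \ref{main} solves the encoding problem and gives a \emph{minimal}
presentation of $\fn$. Theorem \ref{super} extends it to Lie superalgebras in
characteristic $2$. Theorem \ref{series} lists the relations for the series in
characteristic $2$. The resulting corrections to \cite{BGLL} are in
subsect.~\ref{corr}.

The criteria in Theorem \ref{main} use the two facts of subsect.~\ref{facts},
which we read from the classification \cite{WK,Sk,BGL2}. Since \cite{BGL2}
works under technical hypotheses, the reader may regard the criteria as proved
for the algebras on that list; these are the $\fg(A)$ considered in
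\cite{BGLL}. The bound of one relation per weight, the form of the relations
and Theorem \ref{super} hold for any symmetric $A$ with $\dim\fg(A)<\infty$,
without the classification.

\section{What the roots of $\fg(A)$ are}

\subsection{Conventions}
For the definition of $\fg(A)$, see \cite{BGL2,BGLL}. All matrices of the
classification are symmetrizable, and we take $A$ symmetric. For $p=3$, the
identity $[x,[x,x]]=0$ for odd $x$ is one of the axioms. \textbf{If $p=2$, all
generators are even}, except in Theorem \ref{super}, its proof and
subsect.~\ref{corr}.

The algebra $\fg$ is generated by $\fh$ and the $e_i,f_i$. It is graded by
$Q=\bigoplus\Z\al_i$ with $\fg_0=\fh$, and the $\al_i$ are linearly
independent as functions on $\fh$. The \emph{roots} are the non-zero degrees
occurring in $\fg$; they are not reduced modulo $p$. Define a $\K$-valued form
on $Q$ by $(\al_i,\al_j)=A_{ij}$. Then $[e_i,f_i]$ acts on $\fg_\ga$ by
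$(\ga,\al_i)$. As usual, $\fg$ has a non-degenerate invariant form that pairs
$\fg_\ga$ with $\fg_{-\ga}$.

A root $\al$ is \emph{isotropic} if $(\al,\al)=0$, and \emph{black} if it is
odd and not isotropic. Two distinct simple roots are \emph{adjacent} if their
sum is a root.

\subsection{Reflections}\label{refl}
Fix $i$, and let $m_j$ be the greatest integer such that $\al_j+m_j\al_i$ is a
root. The roots $-\al_i$ and $\al_j+m_j\al_i$, where $j\ne i$, form a basis of
$Q$, and no difference of two of them is a root. Their root vectors and the
opposite ones are again Chevalley generators of $\fg$. This \emph{reflection
in $\al_i$} changes the sign of the multiples of $\al_i$ only. By iterating,
we get a system of simple roots from every chamber of the arrangement of root
hyperplanes; see \cite{BGL2} and \cite[\S2]{APS}.

Hence every root is $\mu$ or $2\mu$, where $\mu$ is simple for some chamber.
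We call such $\mu$ \emph{indivisible}. All root spaces are $1$-dimensional,
and $2\mu$ is a root if and only if $\mu$ is black. The reflections also
compute the set of roots from $A$, see \cite{AV}.

\subsection{Two facts from the classification}\label{facts}
Any plane spanned by roots is spanned by two simple roots of some chamber. We
call it \emph{classical} if its indivisible roots form a system of type
$A_1\times A_1$, $A_2$ or $B_2$. The lists of Cartan matrices in
\cite{WK,Sk,BGL2} show the following.

(C1) All planes are classical unless $\fg$ is $\fg(2)$ or $\mathfrak{ag}(2)$
with $p\ge5$, or $\brj(2;3)$, or $\brj(2;5)$. The roots of $\mathfrak{ag}(2)$
are those of $\fg(2)$, the black roots $\pm\delta$ orthogonal to them, the
roots $\pm2\delta$, and the isotropic roots $\pm\delta+s$, where $s$ is a
short root of $\fg(2)$. Its only non-classical plane is that of $\fg(2)$.

(C2) If $p=3$ and $A$ has size $\ge3$, then $2(x,\al)/(\al,\al)\in\Z/3$ for
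every root $x$ and every even non-isotropic root $\al$.

\section{Presentations of $\fg(A)$}

\subsection{Notation}
Let $F$ be the free Lie (super)algebra on generators $x_i$, and let $R$ be the
kernel of the map $F\to\fn$, $x_i\mapsto e_i$. For each positive root $a$,
choose $X_a\in F$ of weight $a$ with non-zero image $e_a\in\fn$. By Lemma
\ref{four}(a), any iterated bracket of generators whose partial weights are
roots will do. A weight $\ga\in Q$ is \emph{critical} if
$(R/[F,R])_\ga\ne0$. Thus the critical weights are those that occur in a
minimal set of homogeneous defining relations.

For $\ga\in Q$, set
\[
\Phi_\ga=\{a\mid a\text{ and }\ga-a\text{ are positive roots, and $a$ is odd
if }2a=\ga\}.
\]
This set splits into \emph{pairs} $\{a,\ga-a\}$. A \emph{triple} for $\ga$ is
a multiset of three positive roots with sum $\ga$ in which no even root is
repeated. A triple is \emph{lonely} if exactly one of its distinct members
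lies in $\Phi_\ga$.

\begin{Theorem}\label{main}
\textup{1)} A minimal set of homogeneous defining relations of $\fn$ contains
exactly one relation of each critical weight.

\textup{2)} A weight $\ga$ which is not a root is critical if and only if it
has no lonely triple, $\Phi_\ga$ contains a simple root $\al$, and one of the
following holds for
$\Phi^\circ=\Phi_\ga\setminus\{\al,\ga-\al,2\al,\ga-2\al\}$:
\begin{itemize}
\item[(i)] $\Phi^\circ$ is empty;
\item[(ii)] $(\ga,\al)=0$;
\item[(iii)] $\al$ is even, $(2\ga+\al,\al)=0$, and every pair in $\Phi^\circ$
has a member $x$ such that $x+\al$ is a root.
\end{itemize}
The relation of weight $\ga$ is then
\[
[X_\al,X_{\ga-\al}]=0.
\]

\textup{3)} A root $\ga$ is critical if and only if $\Phi_\ga$ contains an
isotropic simple root $\al$ such that $\ga'=\ga+(N-1)\al$ is critical for the
system of simple roots reflected in $\al$. Here $N=2$ for $\al$ odd and $N=p$
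for $\al$ even. The answer does not depend on the choice of $\al$, and $\ga'$
is not a root, so \textup{2)} applies to it.

If $\ga$ is a critical root, then $\Phi_\ga$ contains adjacent simple roots.
For any two such roots $\sigma,\tau$, the relation of weight $\ga$ is
\[
[X_\sigma,X_{\ga-\sigma}]=c\,[X_\tau,X_{\ga-\tau}],
\]
where $c\ne0$ is the ratio of the images of the two brackets in $\fg_\ga$.
\end{Theorem}

To find $c$, pair both brackets with a vector of $\fg_{-\ga}$. The Chevalley
relations express the results as polynomials in the $A_{ij}$.

\subsection{Example}
We write $rst$ for $r\al_1+s\al_2+t\al_3$. Take $\mathfrak{br}(3)$ with the
first Cartan matrix of \cite{BGLL}, so $p=3$. The weight $135$ has the pairs
$\{001,134\}$, $\{011,124\}$, $\{012,123\}$ and no lonely triple, and
$(135,\al_3)=-3=0$. Hence it is critical. For the second Cartan matrix, the
root $122$ is critical: the reflection in $\al_3$ gives
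$\ga'=\al_1'+2\al_2'$, the weight of a Serre relation. Both weights appear in
the computer lists of \cite{BGLL}.

\section{Defining relations in characteristic $2$}

Let $p=2$. Declare some of the generators of the Lie algebra $\fg(A)$ odd.
This assigns a parity to each root. Let $\fn^s$ be the positive part of the
Lie superalgebra with Cartan matrix $A$ and these parities.

\begin{Theorem}\label{super}
Let $O$ be the set of odd isotropic positive roots. The following is a minimal
set of defining relations of $\fn^s$:
\begin{itemize}
\item[(a)] $X_\be^2=0$ for every $\be\in O$;
\item[(b)] the relations of the Lie algebra $\fn$ from Theorem \ref{main},
except those whose weight $\ga$ is such that $\ga-\be$ and $\ga-2\be$ are
positive roots for some $\be\in O$.
\end{itemize}
\end{Theorem}

In the next theorem, type $B_n$ means $\mathfrak o^{(1)}(2n+1)$. Its diagram
is a path, and $A_{nn}=1$ is the only non-zero diagonal entry.

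\begin{Theorem}\label{series}
Let $p=2$, and let $\fg(A)$ be a Lie algebra of type $A$, $B$, $D$ or $E$. A
minimal set of defining relations of $\fn$ consists of the Serre relations
\textup{(}each $[x_i,x_j]=0$ taken once\textup{)} and the relations
\begin{equation}\label{fork}
[[Y,x_j],[Y,x_k]]=0,\qquad Y=X_{\al_{i_1}+\dots+\al_{i_m}}.
\end{equation}
Here $i_1,\dots,i_m$, where $m\ge1$, is a path in the diagram, and $\{j,k\}$
is a set of two nodes outside the path, both joined to $i_m$.
\end{Theorem}

The ortho-orthogonal and periplectic Lie superalgebras with Cartan matrix are
the superizations of types $B$ and $D$. So Theorems \ref{super} and
\ref{series} give their presentations.

\subsection{Comparison with \cite{BGLL}}\label{corr}
We refer to the arXiv text of 2009.

1) For the Lie algebras of types $A$ and $E$, we recover the relations of
\cite{BGLL}. For type $D$, we get the ones conjectured there. For type $B_n$,
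the relation $[[x_{i-1},x_i],[x_i,x_{i+1}]]=0$ is needed for $2\le i\le n-1$,
whereas the conjectured range is $2\le i\le n-2$.

2) The non-Serre relations do depend on the parities, because
$X_\be^2=0$ is needed for non-simple $\be\in O$ as well. For example, take
type $A_2$ with $x_1$ odd and $x_2$ even. The Serre relations, including
$x_1^2=0$, define a $4$-dimensional superalgebra in which $[x_1,x_2]^2\ne0$,
while $\dim\fn^s=3$.

3) It is conjectured in \cite{BGLL} that no non-Serre relation becomes
redundant under superization. This is true for \eqref{fork}: there
$\ga-2\be$ is not a root for any $\be\in\Phi_\ga$. It is false for
$\mathfrak{bgl}(3;a)$. If $\al_1+\al_2$ is odd, then
$[[x_1,x_2],[x_3,[x_1,x_2]]]=0$ follows from $[x_1,x_2]^2=0$.

\section{Proofs: Sums of roots}

\begin{Lemma}\label{half}
If a subalgebra $\fm\subset\fg$ is a sum of root spaces, then its roots are
positive for some chamber.
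\end{Lemma}

\begin{proof}
We may assume that $\fm$ is maximal among such subalgebras. Let $P$ be its set
of roots. By subsect.~\ref{refl}, every root $d$ is non-zero on $\fh$, so
$[\fg_d,\fg_{-d}]\ne0$ by invariance of the form. Hence
$P\cap(-P)=\emptyset$ and $\fh+\fm\subset\fm^\perp$.

Suppose this inclusion is strict. The root vectors of $\fm$ act on
$\fm^\perp/(\fh+\fm)$ by a weakly closed set of nilpotent operators. By
Jacobson's form of Engel's theorem \cite[Ch.~II]{J}, such a set has a common
null vector. Thus there is a root $d\notin P\cup(-P)$ with
$[\fm,\fg_d]\subset\fh+\fm$. Since $-d\notin P$, the space $\fg_d$ normalizes
$\fm$. Then $\fm+\fg_d+[\fg_d,\fg_d]$ contradicts maximality.

So $P$ contains exactly one of any two opposite roots. Choose a chamber with
as many positive roots in $P$ as possible. If a simple root were not in $P$,
the reflection in it would increase this number. Hence $\fm$ contains the
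positive part for this chamber, and therefore equals it.
\end{proof}

\begin{Lemma}\label{four}
\textup{(a)} If $a$, $b$, $a+b$ are roots, then $[\fg_a,\fg_b]=\fg_{a+b}$.

\textup{(b)} If $x$ and $\al$ are non-proportional roots, the integers $k$ for
which $x+k\al$ is a root form an interval.

\textup{(c)} Let $a,b,c,d$ be roots with $a+b=c+d\ne0$ and
$\{a,b\}\ne\{c,d\}$. Then at least two of $a+b$, $a-c$, $a-d$ are roots.
\end{Lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be roots with
$[\fg_{\lambda_i},\fg_{\lambda_j}]=0$ for $i\ne j$. Then
$\sum(\fg_{\lambda_i}+\fg_{2\lambda_i})$ is a subalgebra. By Lemma \ref{half},
no positive linear combination of the $\lambda_i$ vanishes. We use this three
times.

(a) If $[\fg_a,\fg_b]=0$, then the root spaces of $a$, $b$, $-a-b$ commute, by
invariance of the form. This is impossible.

(b) Suppose that $x$ and $x+k\al$, where $k\ge2$, are roots and the points
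between them are not. The root spaces of $x$, $\al$, $-x-k\al$ cannot commute,
so $k\al$ is a root. Then $k=2$, $\al$ is black, and
$[e_\al,[e_\al,e_x]]\ne0$ by (a). So $x+\al$ is a root, a contradiction.

(c) The root spaces of $a,b,-c,-d$ cannot commute, so one of the three vectors
is a root. The Jacobi identity and invariance give
\begin{multline*}
([e_a,e_b],[e_{-c},e_{-d}])\pm([e_a,e_{-c}],[e_b,e_{-d}])\\
\pm([e_a,e_{-d}],[e_b,e_{-c}])=0.
\end{multline*}
By (a), each term is non-zero exactly when the corresponding vector is a root.
There cannot be exactly one non-zero term.
\end{proof}

\subsection{Strings}\label{strings}
Let $\al$ be indivisible. The intervals of (b) give \emph{$\al$-strings}
$x_0,\dots,x_{L-1}$, where $x_t=x_0+t\al$. We call $x_0$ the \emph{bottom} and
$x_{L-1}$ the \emph{top}. By (a) and the usual rank $1$ computation, $L$ is the
least $m\ge1$ such that
\[
\sum_{0\le t<m}(\pm1)^t(x_t,\al)=0,
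\]
with the minus sign for $\al$ odd. In particular, $L=1$ implies
$(x_0,\al)=0$. If $\al$ is isotropic and $L>1$, then $(x_0,\al)\ne0$ and $L$
is the number $N$ of Theorem \ref{main}. If $\al$ is black, then $L\ne2$, and
$L=3$ implies $(x_1,\al)=0$.

\section{Proofs: One relation of each weight}\label{S6}

\subsection{Cocycles}\label{coc}
Let $Z_\ga$ be the space of bilinear forms $\om$ of weight $\ga$ on $\fn$ for
which the bracket $[x,y]+\om(x,y)z$ defines a central extension of $\fn$. Map
$F$ to this extension by $x_i\mapsto e_i$ and restrict the map to $R$. By the
Hopf formula, this identifies $Z_\ga$ modulo coboundaries with the dual of
$(R/[F,R])_\ga$. Homogeneous elements generate the ideal $R$ if and only if
they span $R/[F,R]$.

A form $\om$ is given by the numbers $\om_a=\om(e_a,e_{\ga-a})$ for
$a\in\Phi_\ga$, where $\om_{\ga-a}=\pm\om_a$. The Jacobi identity is one linear
equation for each triple $T$; for $T=\{a,a,a\}$, it reads
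$\om(e_a,[e_a,e_a])=0$. By Lemma \ref{four}(a),
\begin{equation}\label{eq}
\parbox{0.8\linewidth}{the equation of $T$ involves, with non-zero
coefficients, exactly the $\om_a$ for the distinct $a\in T\cap\Phi_\ga$.}
\end{equation}
The elements $x$ with $\om(x,\cdot)=0$ form a subalgebra. So a cocycle is
determined by its values at the simple roots in $\Phi_\ga$.

If $u,v\in\Phi_\ga$ lie in different pairs and $u-v$ is a positive root, then
\begin{equation}\label{tr}
\{v,\ u-v,\ \ga-u\}
\end{equation}
is a triple. Indeed, if a member is repeated, its double is one of the roots
$u$, $\ga-v$, so this member is odd.

\begin{Lemma}\label{nonroot}
Let $\ga$ not be a root. If $\ga=2v$ with $v\in\Phi_\ga$, then
$\Phi_\ga=\{v\}$. In any case, a non-zero $\om\in Z_\ga$ has $\om_a\ne0$ for
all $a\in\Phi_\ga$.
\end{Lemma}

\begin{proof}
By Lemma \ref{four}(c), members of different pairs differ by a root. If
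$\ga=2v$, then $v$ is odd and isotropic. Any other $a\in\Phi_\ga$ would give
three roots $a-2v$, $a-v$, $a$ in one $v$-string, which is impossible.

Let $S=\{a\in\Phi_\ga\mid\om_a\ne0\}$, and suppose that
$v\in\Phi_\ga\setminus S$. For $a\in S$, the positive one of the roots
$\pm(a-v)$ lies in $S$, by \eqref{eq} and \eqref{tr}. Since $S=\ga-S$, the
image of $S$ in $Q/\Z\ga$ is stable under translation by $-v$. This image is
finite, so $v$ is proportional to $\ga$.

The case $\ga=2v$ has been excluded. Hence $\ga=3\mu$, where $\mu$ is black
and $\mu,2\mu\notin S$. Take a simple root $\al\in S$. Then $\mu-\al$ is a
positive root. Translation by $\mu$ and the symmetry of $S$ show that
$\mu+\al$, $\mu-\al$ and $2\mu-\al$ lie in $S$. So the differences
$(\mu+\al)-(\mu-\al)=2\al$ and $(2\mu-\al)-\al=2(\mu-\al)$ are roots. Thus
$\al$ and $\mu-\al$ are odd, and $\mu$ is even, a contradiction.
\end{proof}

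Consequently, if $\ga$ is not a root, then $\dim Z_\ga\le1$. If moreover $\ga$
is critical, then it has no lonely triple, $\Phi_\ga$ contains a simple root,
and $[X_a,X_{\ga-a}]$ spans $(R/[F,R])_\ga$ for every $a\in\Phi_\ga$.

Now let $\ga$ be a non-simple positive root. The coboundaries are the multiples
of the form $\om^0$ given by the bracket, and all $\om^0_a$ are non-zero. To
$\om\in Z_\ga$ we assign the function $\vf(a)=\om_a/\om^0_a$ on $\Phi_\ga$. It
satisfies $\vf(a)=\vf(\ga-a)$. The root $\ga$ is critical if and only if some
such $\vf$ is non-constant.

\begin{Lemma}\label{root}
\textup{(a)} Let $u,v\in\Phi_\ga$ with $\vf(u)\ne\vf(v)$. If $u-v$ is a
positive root, then $u-v\in\Phi_\ga$, and $\vf(u-v)$ differs from both $\vf(u)$
and $\vf(v)$.

\textup{(b)} If $\sigma,\tau\in\Phi_\ga$ are simple and
$\vf(\sigma)\ne\vf(\tau)$, then they are adjacent. Moreover,
$\ga-\sigma-\tau\in\Phi_\ga$, and $\vf$ takes a third value there.

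\textup{(c)} We have $\dim Z_\ga\le2$. A non-constant $\vf$ takes different
values at any two adjacent simple roots in $\Phi_\ga$.
\end{Lemma}

\begin{proof}
(a) Write the equation of the triple \eqref{tr} in terms of $\vf$. Its
coefficients are non-zero, and their sum is zero since constants are
solutions. The claim follows.

(b) Since $\sigma-\tau$ is not a root, $\ga-\sigma-\tau$ is one, by Lemma
\ref{four}(c). It is positive. Apply (a) to $u=\ga-\tau$ and $v=\sigma$.

(c) Suppose first that $\Phi_\ga$ contains pairwise adjacent simple roots
$\sigma_1,\sigma_2,\sigma_3$. Let $s$ be their sum and $x=\ga-s$; all
coordinates of $x$ are non-negative. As in (b), the three vectors
$x+\sigma_i$ are roots. Suppose $x\ne0$, and let $\{i,j,k\}=\{1,2,3\}$. Apply
Lemma \ref{four}(c) to
\begin{align*}
(x+\sigma_i)+\sigma_j&=(x+\sigma_j)+\sigma_i,\\
(x+\sigma_i+\sigma_j)+(\sigma_i+\sigma_k)&=
(x+\sigma_i+\sigma_k)+(\sigma_i+\sigma_j).
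\end{align*}
Differences of simple roots are not roots. So the first line shows that the
$x+\sigma_i+\sigma_j$ are roots, and then the second shows that the
$x+s+\sigma_i$ are roots. Replacing $x$ by $x+s$ repeatedly, we get infinitely
many roots. Hence $\ga=s$. Then there are three pairs and one triple, and (c)
is clear.

Now suppose there is no such triangle. If $\dim Z_\ga\ge3$, the values at some
three simple roots can be prescribed arbitrarily, and (b) gives a triangle. A
non-constant $\vf$ is non-constant on the simple roots. If it took the same
value at two adjacent ones, a simple root with another value would complete a
triangle.
\end{proof}

This proves part 1) of Theorem \ref{main} and the form of the relations in
parts 2) and 3).

\section{Proofs: Which weights are critical}

Until subsect.~\ref{brj}, we assume that $\fg$ is not of type $\brj$. By (C1),
all strings have at most $3$ elements, except for the strings with $4$ elements
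of the short roots in the plane of $\fg(2)$.

\begin{Lemma}\label{chain}
Let $b$ be a root, let $\vf$ come from a cocycle in $Z_b$, and let
$\al,\al'\in\Phi_b$ be simple roots with $\vf(\al)\ne\vf(\al')$. Then the plane
$\Pi$ of $\al,\al'$ is classical, and $b\notin\Pi$.

Let $x_0=\al',x_1,\dots$ and $y_0,y_1,\dots$ be the $\al$-strings through $\al'$
and $b-\al'=y_k$. Then $k\in\{1,2\}$, and $\{x_m,y_{k-m}\}$ is a pair in
$\Phi_b$ for $0\le m\le k$. Each $\vf(x_m)$ differs from $\vf(\al)$, and
$\vf(x_m)\ne\vf(x_{m+1})$ for $m<k$.
\end{Lemma}

\begin{proof}
By Lemma \ref{root}(b), the vectors $b-\al$, $b-\al'$, $b-\al-\al'$ are
positive roots, and the last one is neither $\al$ nor $\al'$. If $\al,\al'$ are
the simple roots of $\fg(2)$, no root of $\fg(2)$ or $\mathfrak{ag}(2)$ has this
property. If $\Pi$ is classical, no root in $\Pi$ has it. This proves the first
claim and shows that $k\ge1$. Now apply Lemma \ref{root}(a) with $v=\al$ and
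$u=y_k,y_{k-1},\dots,y_1$ in turn. Finally, $k\le2$ since $x_k$ is a root in
$\Pi$.
\end{proof}

Note that the $y_m$ involve a simple root outside $\Pi$. So a root which
differs from $y_m$ by a vector of $\Pi$ is positive.

\subsection{Proof of Theorem \ref{main}, part 2)}\label{pf2}
By Section \ref{S6}, we may assume that $\ga$ has no lonely triple and that
$\Phi=\Phi_\ga$ contains a simple root $\al$. Put $\be=\ga-\al$, and let $e,f$
be the Chevalley generators of $\al$. If $\Phi=\{\al,\be\}$, then no triple
meets $\Phi$, so $\ga$ is critical and (i) holds.

Assume there are other pairs. Then $\ga\ne2\al$ by Lemma \ref{nonroot}, and
$\ga\ne3\al$ since otherwise $\{\al,\al,\al\}$ is lonely. Lemma \ref{four}(c)
and the absence of lonely triples give, respectively:
\begin{gather}
\text{members of different pairs differ by a root;}\label{dif}\\
\text{if }\mu+\nu\in\Phi\text{ for positive roots }\mu,\nu,
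\text{ then }\mu\in\Phi\text{ or }\nu\in\Phi.\label{cl}
\end{gather}
By \eqref{dif}, $\al$ is the only simple root in $\Phi$, and no element of
$\Phi\setminus\{\be\}$ is the bottom of an $\al$-string. We look for a cocycle
with $\om_\al=1$.

\emph{Step 1: the equations of the triples containing $\al$ are solvable if and
only if one of \textup{(i)--(iii)} holds.}

If $2\al\in\Phi$, the triple $\{\al,\al,\ga-2\al\}$ determines $\om_{2\al}$ by
$\om(e^2,y)=\om(e,[e,y])$, where $e^2=\frac12[e,e]$. The equation of
$\{\al,2\al,\ga-3\al\}$ follows from this formula.

Each of the other triples consists of $\al$ and members of two $\al$-strings
$X,Y$, possibly equal. Fix $X,Y$, and let $W\subset\Lambda^2\fn$ be spanned by
the $e_x\wedge e_y$ for $x\in X$, $y\in Y$. Both $e$ and $f$ act on $W$. The
equations are
\begin{equation}\label{W}
\om(e\cdot w)=\lambda(w)\quad\text{for }w\in W_\be,\qquad
\text{where }\lambda(u\wedge v)=\om(e,[u,v]).
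\end{equation}
As no triple is lonely, $W_\be\ne0$ implies $W_\ga\ne0$. The monomials of
$W_\ga$ correspond to pairs in $\Phi^\circ$, and every such pair belongs to
exactly one $W$. There are two cases with $W_\ga\ne0$.

(A) $X\ne Y$. Let $k=\dim W_\ga$. No monomial of $W_\ga$ contains a bottom.
Hence $\dim W_\be=k+1$ and $\dim W_{\ga+\al}=k-1$, and both strings have more
than $k$ elements. There is at most one positive $\al$-string with $4$
elements, so $k\le2$. We have $k=1$ exactly when both members of the pair are
tops.

(B) $X=Y$. By Lemma \ref{nonroot}, $\ga$ is the sum of two \emph{distinct}
elements of $X$ other than the bottom. Since $\be$ is a root and $\ga$ is not,
either $\ga=x_1+x_3$ in the plane of $\fg(2)$, or $\ga=x_1+x_2$ and $\be=2x_1$
in a plane of type $B_2$. In the second case $\al$ is not black, for otherwise
$\{2\al,x_0,x_1\}$ is lonely. So in both cases $\al$ is even, and $W_\be$,
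$W_\ga$, $W_{\ga+\al}$ have dimensions $2,1,1$. Also $\be\pm\al$ are not roots,
so $(\ga,\al)=(\al,\al)$.

In both (A) and (B), the map $e\colon W_\be\to W_\ga$ is surjective and
$f\colon W_\ga\to W_\be$ is injective, by Lemma \ref{four}(a). The form
$\lambda$ is non-zero. It vanishes on $fW_\ga$, because the bracket vanishes on
$W_\ga$. Hence $\ker\lambda=fW_\ga$. The system \eqref{W} is solvable if and
only if this space contains the line $\ker e$, that is, if and only if $ef$ is
singular on $W_\ga$.

On $W_\ga$ we have $ef=(\ga,\al)\pm fe$, with the minus sign for $\al$ odd. If
$W_{\ga+\al}=0$, then $fe=0$. Otherwise $fe$ has rank at most $1$ and trace
$(\ga+\al,\al)$, since $W_{\ga+2\al}=0$. So \eqref{W} is solvable precisely in
the following situations:
\begin{itemize}
\item in (A) with $k=1$, when $(\ga,\al)=0$;
\item in (A) with $k=2$, when $(\ga,\al)=0$, or $\al$ is even and
$(2\ga+\al,\al)=0$ (an odd $\al$ is black here, and the second eigenvalue is
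$-(\al,\al)\ne0$);
\item in (B), when $(2\ga+\al,\al)=0$; here this follows from $(\ga,\al)=0$.
\end{itemize}
This completes Step 1.

\emph{Step 2: a solution $\om$ from Step 1 is a cocycle.}

A triple $\{a,a,a\}$ does not meet $\Phi$, so it suffices to show that the
trilinear form $\psi=d\om$ vanishes. We know that $\psi(e,\cdot,\cdot)=0$.
Suppose $\psi\ne0$. Choose a root $\eta$ of greatest height such that
$\theta=\psi(e_\eta,\cdot,\cdot)\ne0$; then $\eta\ne\al$. Since $d\psi=0$, the
maximality of $\eta$ gives $d\theta=0$. The weight of $\theta$ is
$b=\ga-\eta$.

There is a simple root $\al'\ne\al$ with $\theta(e_{\al'},e_{b-\al'})\ne0$. The
triple $\{\al',b-\al',\eta\}$ meets $\Phi$ and is not lonely, and
$\al'\notin\Phi$. Hence $\eta\in\Phi$, and so $b\in\Phi$. By \eqref{dif},
$b-\al$ is a root. Thus $\theta\in Z_b$, and its function $\vf$ has
$\vf(\al)=0\ne\vf(\al')$.

Apply Lemma \ref{chain}. It shows that $\psi$ is non-zero on each
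$\{x_m,y_{k-m},\eta\}$. So each of these is a triple with two distinct members
in $\Phi$. The bottoms $x_0,y_0$ are not in $\Phi$, whence
$x_k,y_k\in\Phi\setminus\{\eta\}$.

Let $k=2$, so that $2\al+\al'$ is a root. One of $x_1,y_1$ lies in $\Phi$. If
$x_1\in\Phi$, then $y_2-x_1$ is a root by \eqref{dif}. Since
$\vf(y_2)=\vf(x_0)\ne\vf(x_1)$, Lemma \ref{root}(a) shows that
$b-(y_2-x_1)=\al+2\al'$ is a root. If $y_1\in\Phi$, the same argument shows that
$b-(y_1-x_2)=3\al+2\al'$ is a root. Both are impossible in the classical plane
$\Pi$.

Let $k=1$. By \eqref{dif}, $\zeta=y_1-x_1=y_0-x_0$ is a root. Since
$\vf(y_0)=\vf(x_1)\ne\vf(x_0)$, Lemma \ref{root}(a) gives $\zeta\in\Phi_b$ and
$\vf(\zeta)\ne\vf(x_1)$. So $b-\zeta=\al+2\al'$ is a root, and $\Pi$ is of type
$B_2$. By \eqref{cl}, $\zeta$ or $\al+2\al'$ lies in $\Phi$.

If $\zeta\in\Phi$, then $\zeta-x_1$ is a root by \eqref{dif}. By Lemma
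\ref{root}(a), so is $b-(\zeta-x_1)=2\al+3\al'$, which is impossible.

If $\al+2\al'\in\Phi$, then $2\al'$ is a root by \eqref{dif}, so $\al'$ is
black. Both $\eta$ and $\eta+\al'=\ga-y_1$ lie in $\Phi$. For $\eta\in\Pi$, this
forces $\eta\in\{\al,\al',x_1\}$, and all three have been excluded. For
$\eta\notin\Pi$, \eqref{dif} gives the four roots $\eta-\al+t\al'$, where
$-2\le t\le1$. But a black root has no string with $4$ elements. Hence
$\psi=0$. \qed

\subsection{Proof of Theorem \ref{main}, part 3)}\label{pf3}\mbox{}

\emph{Step 1: if $\al\in\Phi_\ga$ is simple and isotropic, then $\ga$ is
critical if and only if $\ga'$ is critical after the reflection.}

Let $\fu$ be spanned by the $e_a$ for positive roots $a\ne\al$. Then
$\fn=\K e\oplus\fu$, and the reflected positive part is $\fn'=\K f\oplus\fu$.
The $\al$-string through $\ga$ has $N$ elements and contains $\ga-\al$. So
$(\ga,\al)\ne0$, and neither $\ga'$ nor $\ga'+\al$ is a root.

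The cocycles with $\om(e,\cdot)=0$ form a complement to $\om^0$ in $Z_\ga$.
They are the cocycles on $\fu$ of weight $\ga$ annihilated by $e$. Likewise, the
cocycles on $\fn'$ of weight $\ga'$ are the cocycles on $\fu$ of that weight
annihilated by $f$.

On the cocycles on $\fu$ we have $e^N=f^N=0$. On those with weight in
$\ga+\Z\al$, the element $[e,f]$ acts by the scalar $-(\ga,\al)$. So
$e\cdot\om=0$ implies
\[
e^{N-1}f^{N-1}\cdot\om=\pm(N-1)!\,(\ga,\al)^{N-1}\om .
\]
Thus $f^{N-1}$ embeds the first space into the second. By symmetry, $e^{N-1}$
embeds the second into the first.

\emph{Step 2: if $\ga$ is critical, then $\Phi_\ga$ contains an isotropic simple
root.}

Suppose not, and fix a non-constant $\vf$. Let $\al\in\Phi_\ga$ be any simple
root. We first show that $\ga+\al$ is a root. Choose a simple root
$\al'\in\Phi_\ga$ with $\vf(\al')\ne\vf(\al)$, and apply Lemma \ref{chain} with
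$b=\ga$. Let $X,Y$ be the two strings of that lemma.

Since $\ga\notin\Pi$, the matrix $A$ has size $\ge3$. In $\mathfrak{ag}(2)$,
adjacent non-isotropic simple roots span the plane of $\fg(2)$. So
$\fg\ne\mathfrak{ag}(2)$, and all planes are classical. One of $\al,\al'$ has a
string with $2$ elements, so $p\ne2$ by subsect.~\ref{strings}. Put
$\langle x\rangle=2(x,\al)/(\al,\al)$. By subsect.~\ref{strings} and (C2), the
bottom of an $\al$-string with $L$ elements has $\langle x\rangle=1-L$.

Suppose $\ga$ is the top of its $\al$-string. Then $\langle\ga\rangle$ is $1$ or
$2$. If $k=2$, we would have
$\langle\ga\rangle=\langle x_1\rangle+\langle y_1\rangle=0$. So $k=1$. Then $f$
annihilates $[e_{x_0},e_{y_0}]$, so $\ga-\al$ is a bottom, and
\[
1=\langle\ga\rangle=4-|X|-|Y|\quad\text{in }\K.
\]
This forces $|X|=|Y|=3$. Since $x_2+y_1=x_1+y_2=\ga+2\al$ is not a root,
$y_0-x_0$ is one, by Lemma \ref{four}(c). By Lemma \ref{root}(a),
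$\ga-(y_0-x_0)=\al+2\al'$ is a root. So is $x_2=2\al+\al'$, which is impossible
in $\Pi$.

Hence $\ga\pm\al$ are roots for every simple $\al\in\Phi_\ga$. Apply Lemma
\ref{four}(c) to $(\ga+\al)+(\ga-\al)=(\ga+\al')+(\ga-\al')$. It shows that
$2\ga$ is a root, so $\ga$ is black. Every non-trivial $\ga$-string therefore
has $3$ elements, on which $(\,\cdot\,,\ga)/(\ga,\ga)$ takes the distinct values
$-1,0,1$. Each pair in $\Phi_\ga$ consists of the middle of one such string and
the top of the opposite one.

Let $\sigma\in\Phi_\ga$ be a top of least height. Suppose $\sigma=\mu+\nu$ for
positive roots $\mu,\nu$. Lemma \ref{four}(c), applied to
$\mu+\nu=\ga+(\sigma-\ga)$, shows that one of them, say $\mu$, lies in
$\Phi_\ga$. By minimality, $\mu$ is a middle. Then $(\nu,\ga)=(\ga,\ga)$, so
$\nu$ is a top in $\Phi_\ga$ of smaller height, a contradiction. Thus $\sigma$
is simple. But $\ga+\sigma$ is not a root, contrary to what we have just shown.
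\qed

\subsection{The Brown superalgebras}\label{brj}
We write $rs$ for $r\al_1+s\al_2$ and order the Cartan matrices as in
\cite{BGLL}. For the roots, see \cite[\S2]{APS}. In all rows $\al_1$ is odd; it
is black in row 3 and isotropic otherwise. The last column is found by going
through the sums $\al_i+\be$ which are not roots. It lists those with no lonely
triple and $\Phi^\circ\ne\emptyset$.
\[
\begin{array}{c|c|l|l|l}
&p&\al_2&\text{positive roots other than }10,\,01&\ga\\\hline
1&3&\text{black}&02,11,12,13,14,24&23\\
2&3&\text{even, isotropic}&11,12,22,23,24,34&35\\
3&3&\text{even, isotropic}&20,11,21,12,22,32&23\\
4&5&\text{black}&02,11,12,13,14,23,24,25&35\\
5&5&\text{even, non-isotropic}&11,12,13,22,23,24,34,35&25,\ 45
\end{array}
\]
If $\Phi^\circ=\emptyset$, every triple meeting $\Phi$ contains $\al$, and the
argument of subsect.~\ref{pf2} ends with Step 1. So for part 2), only the six
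listed weights remain.

Four of them fall under case (A) of Step 1, with $k\le2$. For $23$ in row 3 and
$25$ in row 5, we have $X=Y$ with the same dimensions as in (B). The condition
is again $(2\ga+\al,\al)=0$. In row 3 it fails, as do (i)--(iii). In row 5 it
holds, as does (iii).

In Step 2, Lemma \ref{root}(b) leaves three candidates for $b$.
\begin{itemize}
\item In row 3, $b=22$ gives $\eta=\al$, which is excluded.
\item In row 4, $b=24$ gives $\eta=11$. This root is even, so $\vf(11)=0$. Hence
$\vf(13)=\vf(\al)$, contrary to Lemma \ref{root}(b).
\item In row 5, $b=23$ has the triple $\{11,11,01\}$. It gives
$\vf(12)=\vf(11)=\vf(01)$, contrary to the same lemma.
\end{itemize}
This proves part 2). For part 3), Step 1 of subsect.~\ref{pf3} applies without
change. Step 2 is immediate: for a critical root, $\Phi_\ga$ contains both
simple roots, and one of them is isotropic. Theorem \ref{main} is proved.

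\section{Proofs for $p=2$}

\subsection{Proof of Theorem \ref{super}}
For a $\Z/2$-graded Lie algebra $L$, let $S(L)\subset U(L)$ be spanned by $L$ and
the squares of its odd elements. This is a Lie superalgebra. By the PBW theorem,
a homogeneous basis of $L$ together with the squares of its odd members is a
basis of $S(L)$. Since $[x^2,y]=[x,[x,y]]$, every even homomorphism of Lie
algebras from $L$ to a Lie superalgebra extends uniquely to $S(L)$. Hence
relations that define the Lie algebra $\fn$ define the Lie superalgebra
$S(\fn)$.

The superalgebra $S(\fg)$ is $Q$-graded with zero component $\fh$, and is
generated by $\fh$ and the $e_i,f_i$. So the Lie superalgebra with Cartan matrix
$A$ is $S(\fg)/J$, where $J$ is the largest graded ideal with $J\cap\fh=0$. We
have $J\cap\fg=0$, and no root of $\fg$ is twice a root. Hence $J$ is spanned by
those $e_\be^2$ for which $(\ad e_\be)^2=0$. By subsect.~\ref{strings} and the
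action on $e_{-\be}$, this condition means $(\be,\be)=0$. Thus
\[
\fn^s=S(\fn)\big/\textstyle\bigoplus_{\be\in O}\K e_\be^2 .
\]
The $e_\be^2$ for $\be\in O$ are central and linearly independent. So (a) and the
relations of $\fn$ define $\fn^s$, and no relation in (a) can be dropped.

Let $\ga$ be critical for $\fn$. Suppose $\ga-\be$ and $\ga-2\be$ are positive
roots for some $\be\in O$. Then $\ga$ is not a root, since $\be$-strings have at
most $2$ elements. By Lemma \ref{nonroot}, we may take
$[X_\be,[X_\be,X_{\ga-2\be}]]=0$ for the relation of weight $\ga$. It follows
from $X_\be^2=0$.

Suppose there is no such $\be$. Let $\hat\fn=\fn\oplus\K z$ be the non-trivial
central extension of weight $\ga$. Then $(\ad e_\be)^2=0$ on $\hat\fn$ for all
$\be\in O$. Factor $S(\hat\fn)$ by these $e_\be^2$, and by $z^2$ if $z$ is odd.
In the quotient, all our relations hold except the one of weight $\ga$. \qed

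\subsection{Proof of Theorem \ref{series}}
For a critical root $\ga$, the set $\Phi_\ga$ contains adjacent simple roots
whose sum is not $\ga$. No root of type $A$, $B$, $D$ or $E$ has this property.
So let $\ga=\al+\be$ be a weight which is not a root and has no lonely triple,
where $\al\in\Phi=\Phi_\ga$ is simple. Then \eqref{cl} holds.

\emph{Types $A$, $D$, $E$.} Let $\langle\,,\rangle$ be the usual integer form.
Then $\langle\al,\be\rangle$ is $1$ or $0$.

If it is $1$, then $\Phi=\{\al,\be\}$, and $\be-\al$ is a positive root. Suppose
$\be-\al=\mu+\nu$ for positive roots $\mu,\nu$. Then $\al+\mu$, say, is a root.
By \eqref{cl}, $\nu=\al$, so $\be=\mu+2\al$, which is impossible. Hence
$\be-\al$ is simple, and $\ga$ is the weight of a Serre relation. Such weights
have no triples and are critical by (i).

If it is $0$, then (ii) holds. By Lemma \ref{four}(c),
$\Phi=\{\ga/2\pm u_1,\dots,\ga/2\pm u_r\}$, where $\ga/2,u_1,\dots,u_r$ are
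orthonormal. For $r=1$, \eqref{cl} shows that $\be$ is simple, and we get
$[x_i,x_j]=0$. For $r\ge2$, the set $\Phi$ generates a root subsystem $\Sigma$ of
type $D_{r+1}$. Its simple roots are $\al$ and certain differences $a'-a$ with
$a,a'\in\Phi$.

Suppose such a difference is a sum $\mu+\nu$ of positive roots of $\fg$. Then
$a+\mu$, say, is a root. By \eqref{cl}, $a+\mu$ or $\nu$ lies in $\Phi$. In
either case $\mu,\nu\in\Sigma$, a contradiction. So $\Sigma$ is given by a
subdiagram, and $\ga$ is the weight of a relation \eqref{fork}. Conversely, for
such a weight, every triple has exactly two members that involve $\al_{i_1}$,
and both lie in $\Phi$. So this weight is critical, and \eqref{fork} is its
relation by Lemma \ref{nonroot}.

\emph{Type $B_n$.} Here $\al_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$,
$\al_n=\varepsilon_n$, and $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$. If the
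coefficient of $\al_n$ in $\ga$ is at most $1$, the criterion is the same as for
$A_n$; note that $\Phi^\circ=\emptyset$ if $\al=\al_n$. Otherwise
$\be=\varepsilon_a+\varepsilon_b$ with $a<b$.

If $\al=\al_i$ with $i<n$, then \eqref{cl} requires $\varepsilon_c\in\Phi$ for
some $c\in\{a,b\}$. This gives $\ga=\varepsilon_i+\varepsilon_c$. For $c\ne i$
this is a root, and for $c=i$ we have $\varepsilon_c=\ga/2\notin\Phi$. So
$\al=\al_n$. If $b<n$, then $\Phi^\circ\ne\emptyset$ and
$(\ga,\al)=(\al,\al)=1$, so (i)--(iii) fail. If $b=n$, then $\Phi=\{\al,\be\}$,
and there is no lonely triple exactly when $a=n-1$. This gives the Serre
relation $(\ad x_n)^3x_{n-1}=0$. \qed

\begin{thebibliography}{BGLL}

\bibitem[An]{An} I.~Angiono, On Nichols algebras of diagonal type.
J. Reine Angew. Math. 683 (2013), 189--251.

\bibitem[APS]{APS} I.~Angiono, J.~Plavnik, G.~Sanmarco, Semisimplification of
contragredient Lie algebras. arXiv:2309.12451.

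\bibitem[AV]{AV} I.~Angiono, L.~Vendramin, Computing finite Weyl groupoids.
arXiv:2505.24555.

\bibitem[BNP]{BNP} C.~Bendel, D.~Nakano, C.~Pillen, Second cohomology groups for
Frobenius kernels and related structures. Adv. Math. 209 (2007), 162--197.

\bibitem[BGLL]{BGLL} S.~Bouarroudj, P.~Grozman, A.~Lebedev, D.~Leites, Divided
power (co)homology. Presentations of simple finite dimensional modular Lie
superalgebras with Cartan matrix. Homology Homotopy Appl. 12 (2010), no.~1,
237--278; arXiv:0911.0243.

\bibitem[BGL1]{BGL1} S.~Bouarroudj, P.~Grozman, D.~Leites, Cartan matrices and
presentations of Cunha and Elduque superalgebras. arXiv:math/0611391.

\bibitem[BGL2]{BGL2} S.~Bouarroudj, P.~Grozman, D.~Leites, Classification of
finite dimensional modular Lie superalgebras with indecomposable Cartan matrix.
SIGMA 5 (2009), 060.

\bibitem[Bo]{Bo} N.~Bourbaki, Lie groups and Lie algebras, Chapters 4--6.
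Springer, 2002.

\bibitem[DR]{DR} I.~Dimitrov, M.~Roth, Positive systems of Kostant roots.
arXiv:1612.02851.

\bibitem[GL]{GL} P.~Grozman, D.~Leites, Defining relations for Lie superalgebras
with Cartan matrix. arXiv:hep-th/9702073.

\bibitem[J]{J} N.~Jacobson, Lie algebras. Interscience, 1962.

\bibitem[Sk]{Sk} S.~Skryabin, A contragredient Lie algebra of dimension 29 over a
field of characteristic 3. Siberian Math. J. 34 (1993), 548--554.

\bibitem[WK]{WK} B.~Weisfeiler, V.~Kac, Exponentials in Lie algebras of
characteristic $p$. Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 762--788.

\bibitem[Wr]{Wr} C.~Wright, Second cohomology groups for algebraic groups and
their Frobenius kernels. arXiv:0809.2833.

\bibitem[Ya]{Ya} H.~Yamane, Quantized enveloping algebras associated with simple
Lie superalgebras and their universal $R$-matrices. Publ. RIMS 30 (1994),
15--87.

\bibitem[Zh]{Zh} R.~B.~Zhang, Serre presentations of Lie superalgebras.
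arXiv:1101.3114.

\end{thebibliography}
\end{document}
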